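\documentclass[aip,cha]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the randomness deficiency of maximum Lempel-Ziv complexity sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite sequence can have larger Lempel-Ziv complexity than a random sequence of the same length. We determine how much randomness this costs. We prove that every sequence of length $N$ with maximum Lempel-Ziv complexity, however it was produced, can be compressed by at least $N(\log\log N-O(1))/\log N$ symbols. The bound is sharp, up to the $O(1)$ term, for the sequences whose mean factor length is within a large enough constant of the smallest possible value. Almost all of these have Kolmogorov-Chaitin complexity $N(1-o(1))$. More generally, the mean factor length of a uniformly random sequence falls $t$ or more below $\log N$ with probability $\exp[-\Theta(tN/\log N)]$, for all $t$ between a constant and $\log\log N-O(1)$. It follows that a normalized Lempel-Ziv complexity that departs from one by more than $O(1/\log N)$, in either direction, implies compressibility.
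\end{abstract}

\maketitle

\begin{quotation}
Lempel-Ziv complexity counts the new patterns met while reading a sequence. A low count reveals repetition, and is the basis of data compression. A high count is usually read as a sign of randomness, although simple rules are known to produce more new patterns than a coin toss. We show that no sequence can exceed the count of a coin toss by much and remain random. To keep producing new patterns, a sequence must avoid spending them across the boundaries between earlier ones, and this coordination can be used to compress it. Near the maximum, we find the amount of compression up to a bounded number of symbols per pattern.
\end{quotation}

\section{Introduction}

The complexity measure of Lempel and Ziv\cite{lz76} (LZ76 complexity) is a standard estimator of the entropy rate of an ergodic source.\cite{ziv78} Estevez-Rams \emph{et al.}\cite{estevez13} pointed out that, at finite length, it does not rank random sequences highest. They gave a greedy procedure for generating sequences of very high LZ76 complexity, and showed by simulation that typical random sequences fall below them. As the procedure is short, its output has low Kolmogorov-Chaitin (KC) complexity. They concluded that maximum LZ76 complexity sequences (MLZs) are not random. Further numerical properties of these sequences were reported by Nunes \emph{et al.}\cite{nunes13}

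An argument based on a generating procedure only reaches the sequences that the procedure generates. It leaves open whether \emph{every} MLZ is compressible, and by how much. That is a question about the upper tail of the distribution of LZ76 complexity. For the related LZ78 parsing, there are recurrences for the distribution,\cite{doganaksoy06} as well as limit laws and large deviation estimates.\cite{jacquet95,jacquet14} For LZ76, the distribution has recently been sampled by Erturk \emph{et al.}\cite{erturk26} at lengths up to several hundred. We know of no proved estimate of its upper tail.

In this contribution we prove that every MLZ of length $N$ has KC complexity at most
\begin{equation}\label{headline}
 N-\frac{N}{\log N}\,\bigl[\log\log N+O(1)\bigr].
\end{equation}
We also prove that (\ref{headline}) is the KC complexity of almost all near-maximum sequences. Such sequences are therefore never random, but they are typically very far from simple. We then find the order of the logarithm of the upper tail at all intermediate complexities. Throughout, an MLZ is any true maximizer. We do not assume that the greedy procedure of Ref.~\onlinecite{estevez13} produces one.

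Two classical ideas are used. Lemma~\ref{packing} adapts the counting of shifts that limits the size of a comma-free code.\cite{golomb58} Lemma~\ref{kac} is a finite form of Kac's argument on return times.\cite{kac47} The work here lies in applying them to a dictionary that depends on the sequence and changes as it is read, and in building enough sequences to match the resulting bounds.

\section{Lempel-Ziv complexity}\label{sec:lz}

Fix an alphabet $\Sigma$ of size $\sigma\ge2$. Logarithms are in base $\sigma$, we write $L=\log N$, and $N$ is always large. Implied constants depend only on $\sigma$ and, for KC complexity, on the reference machine. A \emph{window} is a substring at a given position.

The exhaustive history $u=W_1W_2\cdots W_z$ of $u\in\Sigma^N$ is built from left to right. Each factor is the shortest prefix of the remainder that has no occurrence starting earlier in $u$. If there is no such prefix, the remainder is the last factor. The LZ76 complexity is $C(u)=z$. Write $\ell_i=|W_i|$. We use two properties.
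\begin{itemize}
\item[(P1)] For $i<z$, the word $W_i$ has no occurrence starting earlier. In particular, $W_1,\dots,W_{z-1}$ are distinct.
\item[(P2)] For every $i$, the word $W_i$ without its last letter is empty or has an occurrence starting earlier. Hence, given $\ell_i$ and the preceding factors, there are at most $\sigma N$ possibilities for $W_i$.
\end{itemize}

We measure complexity by how far the mean factor length lies below $L$,
\[
 t(u)=L-\frac{N}{C(u)} .
\]
For $U$ uniform on $\Sigma^N$, put
\[
 \Delta(N,t)=-\log \Pr[\,t(U)\ge t\,].
\]
Thus $\sigma^{N-\Delta(N,t)}$ sequences have $C(u)\ge N/(L-t)$. Our main result is the following.

\begin{theorem}\label{main}
There is a constant $A=A(\sigma)$ such that, for all large $N$,
\begin{align}
 \Delta(N,t)&\le \frac NL\,[\,t+A\,] && (0\le t\le\log L-A),\label{ta}\\
 \Delta(N,t)&\ge \frac NL\,[\,2t-\log L-8\log(8+\log L-t)-A\,] && (0\le t\le \log L+4),\label{tb}\\
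 \Delta(N,t)&\ge \frac NL\,\Bigl[\,\tfrac23\,t-5\log(1+t)-A\,\Bigr] && (0\le t\le \log L+4).\label{tc}
\end{align}
No sequence has $t(u)>\log L+4$.
\end{theorem}

Bounds (\ref{ta}) and (\ref{tb}) differ by $O(N/L)$ near the maximum. Bounds (\ref{ta}) and (\ref{tc}) have the same order once $t$ exceeds a constant. They are proved in Sections \ref{sec:near}, \ref{sec:max} and \ref{sec:away}. The rest of this section collects the tools.

Let $K(u)$ be the KC complexity of $u$ given $N$, measured in symbols of $\Sigma$. The \emph{randomness deficiency} is $d(u)=N-K(u)$. Two standard facts\cite{li08} connect it with counting.
\begin{itemize}
\item[(K1)] If $S=\{u:C(u)=z\}$ or $S=\{u:C(u)\ge z\}$, then every $u\in S$ has $d(u)\ge-\log\Pr[U\in S]-O(L)$. It suffices to give $z$ and the rank of $u$ in $S$.
\item[(K2)] At most $\sigma^{x+1}$ sequences have $K(u)\le x$.
\end{itemize}

Next we need to sum over the lists of factor lengths. For integer $x$ let $p(x)=1/[3(1+|x|)^2]$, so that $\sum_xp(x)<1$. Fix $z$ and an integer $\lambda$. For a list $(\ell_1,\dots,\ell_z)$ put
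\[
 \Gamma=\sum_i\log\frac1{p(\ell_i-\lambda)},\qquad D=\frac1z\sum_i|\ell_i-\lambda| .
\]
By concavity of the logarithm,
\begin{equation}\label{gamma}
 \Gamma\le z\,[\,2\log(1+D)+2\,].
\end{equation}
The weights $\sigma^{-\Gamma}$ of all lists add up to at most one. Therefore
\begin{equation}\label{lists}
 \Pr[U\text{ has the given list}]\le\sigma^{-\Gamma-\rho}\ \text{ for every list}
 \quad\Longrightarrow\quad \Pr[C(U)=z]\le\sigma^{-\rho}.
\end{equation}

Finally, as in Ref.~\onlinecite{lz76}, distinct factors cannot all be short. By (P1), at most $2\sqrt N+1$ factors are shorter than $L/2$. Also, with $\lambda=\lfloor\log z\rfloor$ and $x^+=\max(x,0)$,
\[
 \sum_i(\lambda-\ell_i)^+\le\lambda+\sum_{j\ge1}j\,\sigma^{\lambda-j}\le 3z .
\]
Put $s=N/z-\log z$. Since $\sum_i(\ell_i-\lambda)=N-z\lambda$ lies between $zs$ and $z(s+1)$, we obtain
\begin{equation}\label{s}
 s\ge-4,\qquad D\le s+7 .
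\end{equation}
If $t=L-N/z\ge0$, then $z\ge N/L$, and so
\begin{equation}\label{st}
 s\le\log L-t .
\end{equation}
Together, (\ref{s}) and (\ref{st}) prove the last assertion of Theorem~\ref{main}.

\section{Near-maximum Lempel-Ziv complexity sequences}\label{sec:near}

We prove (\ref{ta}) by concatenating blocks of equal length, each of which is the first occurrence of its word. The difficulty is that the windows across a boundary use up words that later blocks need. We therefore draw the blocks from words that contain no close repeat, and plant a close repeat across each boundary. Most windows across the boundary are then words that we never intended to use.

Let $0\le t\le\log L-A$ and $\eta=1/(2200\sigma^2)$. Set
\begin{gather*}
 \ell=\lfloor L-t\rfloor-1,\qquad n=\lfloor N/\ell\rfloor,\qquad m=\lfloor\eta\ell\sigma^{-t}\rfloor,\\
 r=\lceil\log(400m\ell)\rceil,\qquad h=\lceil\log(400m)\rceil .
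\end{gather*}
If $\sigma^A\ge2/\eta$, then $m\ge1$, and so $m\ge\eta\ell\sigma^{-t}/2$. For large $N$ we have $n\ge N/(L-t)$ and $2(m+r)\le\ell$. Moreover $h\le r$, $h\le10m$ and $N\sigma^{-t}\le\sigma^{\ell+2}$. It follows that
\begin{equation}\label{budget}
 2(m+h)\,n\le22\,\eta\,\sigma^{-t}N\le\sigma^\ell/100 .
\end{equation}

Let $G$ be the set of $w\in\Sigma^\ell$ for which none of the following happens at any lag $g$ with $r\le g<r+2m$:
\begin{itemize}
\item[(G1)] some $r$ consecutive letters of $w$ reappear $g$ positions later in $w$;
\item[(G2)] the first $h$ letters of $w$ reappear $g$ positions later;
\item[(G3)] the last $h$ letters of $w$ also appear $g$ positions earlier.
\end{itemize}
The fraction of words outside $G$ is at most
\begin{equation}\label{G}
 2m\,(\ell\sigma^{-r}+2\sigma^{-h})\le 6/400 .
\end{equation}

For $w,v\in\Sigma^\ell$ and $0\le a,b<m$, call $(a,b)$ a \emph{link} if the $r$ letters of $w$ followed by exactly $a$ letters equal the $r$ letters of $v$ preceded by exactly $b$ letters. In $wv$, this is a repeat at lag $r+a+b$. Let $R(w,v)$ be the number of links. It depends only on the last $m+r$ letters of $w$ and the first $m+r$ letters of $v$.

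\begin{lemma}\label{link}
If $R(w,v)\ge1$, at most $2(m+h)$ windows of $wv$ of length $\ell$ belong to $G$.
\end{lemma}

\begin{proof}
Fix a link, and consider the window at offset $j$, where $0\le j\le\ell$. If $m+h\le j\le\ell/2$, the window contains the first copy of the repeat and at least $h$ letters of the second. Either it contains the whole second copy, and (G1) occurs, or it ends inside that copy, and (G3) occurs. Symmetrically, (G1) or (G2) occurs if $\ell/2\le j\le\ell-m-h$. Only $2(m+h)$ offsets remain.
\end{proof}

Write $\mathbb E_w$ and $\mathbb E_v$ for averages over uniform words, and put $\mu=m^2\sigma^{-r}$. Then $\mathbb E_vR(w,v)=\mu$ for every $w$, and $\mathbb E_wR(w,v)=\mu$ for every $v$. By the choice of $m$ and $r$,
\begin{equation}\label{mu}
 \frac{\eta\,\sigma^{-t}}{800\,\sigma}\le\mu\le1 .
\end{equation}

For the second moment, take two pairs $(a,b)$ and $(a',b')$. If their lags are equal, both are links with probability $\sigma^{-r-\min(|b-b'|,r)}$. If their lags differ, view the $2r$ required equalities as edges between positions of $w$ and positions of $v$. A cycle would alternate between the two lags and have nonzero total displacement, so there is none. The probability is then $\sigma^{-2r}$. Summing over both pairs,
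\begin{equation}\label{second}
 \mathbb E_w\mathbb E_v R^2\le\mu\sum_{j\in\mathbb Z}\sigma^{-|j|}+\mu^2\le4\mu .
\end{equation}

Given $Z\subset\Sigma^\ell$ with $|Z|\le\sigma^\ell/40$, call $w$ \emph{good for $Z$} if
\[
 \mathbb E_v\bigl[R(w,v)\mathbf 1_{v\in Z}\bigr]\le\mu/4
 \qquad\text{and}\qquad
 \mathbb E_v\bigl[R(w,v)^2\bigr]\le40\mu .
\]
By Markov's inequality and (\ref{second}), each condition fails for at most a tenth of the words. Whether $w$ is good depends only on its last $m+r$ letters.

We now choose the blocks $V_1,\dots,V_n$. Let $Z_i$ consist of the words outside $G$ and the windows of length $\ell$ of $V_1\cdots V_i$, with $Z_0=\Sigma^\ell\setminus G$. As long as consecutive blocks are linked, Lemma~\ref{link}, (\ref{budget}) and (\ref{G}) give $|Z_i|\le\sigma^\ell/40$. Take any $V_1\in G$ that is good for $Z_0$. Suppose that $w=V_i$ has been chosen and is good for $Z_{i-1}$. Call $v$ \emph{admissible} as $V_{i+1}$ if
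\begin{enumerate}
\item $R(w,v)\ge1$;
\item $v\notin Z_i$;
\item $v$ does not occur in $wv$ at an offset $j$ with $0<j<\ell$;
\item $v$ is good for $Z_i$.
\end{enumerate}

We estimate how much of $\mathbb E_vR(w,v)=\mu$ the last three conditions remove.
\begin{itemize}
\item The words of $Z_{i-1}$ remove at most $\mu/4$, because $w$ is good.
\item The set $Z_i\setminus Z_{i-1}$ has at most $\ell$ words. At most $\ell$ words fail condition 3, since $w$ and $j$ determine such a word. Together these remove at most $2\ell m^2\sigma^{-\ell}=2\ell\sigma^{r-\ell}\mu\le\mu/20$.
\item Condition 4 depends on the last $m+r$ letters of $v$, and $R(w,v)$ on the first $m+r$. These are independent, so condition 4 removes at most $\mu/5$.
\end{itemize}
At least $\mu/2$ remains. By the Cauchy-Schwarz inequality, the admissible words form a fraction at least
\[
 \frac{(\mu/2)^2}{40\mu}=\frac{\mu}{160}
\]
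of $\Sigma^\ell$. After $V_n$, complete the sequence with $N-n\ell$ arbitrary letters.

By conditions 2 and 3, no block has an occurrence starting earlier. By (P2), no block can then lie inside a factor with its last letter removed. Every block thus contains the last letter of some factor, and $C(u)\ge n\ge N/(L-t)$. Counting the choices and using (\ref{mu}),
\[
 \Delta(N,t)\le\ell+n\log\frac{160}{\mu}\le\frac N\ell\,[\,t+O(1)\,]=\frac NL\,[\,t+O(1)\,].
\]
The last step uses $L-\ell=O(\log L)$ and $t\le\log L$. The implied constant does not depend on $A$, and (\ref{ta}) is proved.

\section{Non-randomness of maximum Lempel-Ziv complexity sequences}\label{sec:max}

We now show that near the maximum no construction can do much better. A sequence will be described by its factor lengths, the unordered set of its factors, and their order. The saving comes from the order: on average, only about one in $L$ of the unused factors can come next.

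Fix $z$ with $0\le t=L-N/z\le\log L+4$, and a list of lengths that some sequence realizes. Take $\lambda=\lfloor\log z\rfloor$, and recall that $zs=N-z\log z$.

Let $F=\{W_1,\dots,W_{z-1}\}$, and let $z_\ell$ be the number of its words of length $\ell$. These numbers are fixed by the list. Gibbs' inequality gives $\sum_\ell z_\ell\log[(z-1)/z_\ell]\le\Gamma$. Since $\binom{x}{y}\le(ex/y)^y$, the logarithm of the number of possible sets $F$ is at most
\begin{equation}\label{sets}
 \sum_\ell z_\ell\log\frac{e\,\sigma^\ell}{z_\ell}\le zs+\Gamma+O(z).
\end{equation}

Now fix $F$ as well. For $1\le i\le z-2$, let $F_i=F\setminus\{W_1,\dots,W_i\}$. Let $Y_i$ be the set of $v\in F_i$ of length $\ell_{i+1}$ such that no word of $F_i$ has an occurrence in $W_iv$ starting inside $W_i$. The set $Y_i$ is determined by the list, $F$ and $W_1,\dots,W_i$. By (P1), it contains $W_{i+1}$.

\begin{lemma}\label{packing}
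For every sequence and all positive integers $a,b$,
\[
 \sum_{i:\ \ell_i=a,\ \ell_{i+1}=b}|Y_i|\le\frac{\sigma^{a+b}}{\min(a,b)} .
\]
\end{lemma}

\begin{proof}
For the indices in the sum and $v\in Y_i$, the words $W_iv$ are distinct and have length $a+b$. Let $H$ be the set of these words. We claim that no string contains words of $H$ at two positions $0$ and $j$ with $0<j<\min(a,b)$.

Suppose that $W_iv$ occurs at $0$ and $W_kv'$ at $j$. Then $W_k$ occurs in $W_iv$, starting inside $W_i$. Hence $W_k\notin F_i$, which means $k\le i$. Also, $v$ occurs in $W_kv'$ at offset $a-j$, so it starts inside $W_k$. Hence $v\notin F_k$. This contradicts $v\in F_i\subseteq F_k$.

In a uniformly random string, the events that a word of $H$ starts at $j$, for $0\le j<\min(a,b)$, are therefore disjoint. Each has probability $|H|\sigma^{-a-b}$, and the bound follows.
\end{proof}

By the lemma, the $z-2$ numbers
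\[
 |Y_i|\,\min(\ell_i,\ell_{i+1})\,\sigma^{-\ell_i-\ell_{i+1}}\,p(\ell_i-\lambda)\,p(\ell_{i+1}-\lambda)
\]
have sum at most one. Their product is thus at most $(z-2)^{-(z-2)}$. Moreover, $\min(\ell_i,\ell_{i+1})\ge L/2$ for all but $O(\sqrt N)$ indices, while $z\ge N/L$. Taking logarithms,
\begin{align}
 \sum_i\log|Y_i|&\le2N-z\log z+2\Gamma-z\log L+O(z)\nonumber\\
 &=N+zs+2\Gamma-z\log L+O(z).\label{order}
\end{align}

Consider the random procedure that picks the letter $W_1$ uniformly, each $W_{i+1}$ uniformly from $Y_i$, and $W_z$ uniformly among the possibilities allowed by (P2). It stops if a set of choices is empty. Each sequence with the given list and set $F$ is produced with probability at least $(\sigma^2N\prod_i|Y_i|)^{-1}$. These probabilities add up to at most one. Hence the right side of (\ref{order}), with a larger constant, also bounds the logarithm of the number of such sequences.

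Adding (\ref{sets}) and subtracting $N$,
\[
 \log\Pr[U\text{ has the given list}]\le2zs+3\Gamma-z\log L+O(z).
\]
By (\ref{gamma}) and (\ref{s}), $\Gamma\le z[2\log(s+8)+2]$. Now (\ref{lists}) and (\ref{st}) give
\begin{equation}\label{pointb}
 -\log\Pr[C(U)=z]\ge z\,[\,2t-\log L-8\log(8+\log L-t)-O(1)\,].
\end{equation}

To obtain (\ref{tb}), we may assume that its right side is positive. The bracket in (\ref{pointb}) increases with $t$, and $z\ge N/L$. Summing over at most $N$ values of $z$ costs $L\le N/L$ in the exponent, which is absorbed in $A$. This proves (\ref{tb}).

By (\ref{ta}), some sequence has $t(u)\ge\log L-A$. Every MLZ therefore satisfies
\begin{equation}\label{tmax}
 \log L-A\le t(u)\le\log L+4 .
\end{equation}
For a constant $a\ge A$, call $S_a=\{u:t(u)\ge\log L-a\}$ the set of \emph{near-maximum} sequences. It contains all MLZs. The mean factor length of each of its members is within $a+4$ of the smallest possible.

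\begin{corollary}\label{cmax}
Every MLZ has
\[
 d(u)\ge\frac NL\,[\,\log L-O(1)\,].
\]
More precisely, for fixed $a\ge A$, and with constants that may depend on $a$,
\[
 \log|S_a|=N-\frac NL\,[\,\log L+O(1)\,].
\]
Every $u\in S_a$ obeys the lower bound on $d(u)$, and all but a fraction $\sigma^{1-N/L}$ of them have $d(u)=(N/L)[\log L+O(1)]$.
\end{corollary}

\begin{proof}
The size of $S_a$ follows from (\ref{ta}) and (\ref{tb}) at $t=\log L-a$. The lower bound on $d(u)$ follows from (K1), and taking $a=A$ covers the MLZs. For the last assertion, apply (K2) with $x=\log|S_a|-N/L$.
\end{proof}

The term $\log L$ is a feature of LZ76. In LZ78, a factor only has to differ from the earlier factors. Listing all words up to some length, in order of length and otherwise in any order, attains the LZ78 maximum. By Stirling's formula, this already gives $\sigma^{N-O(N/L)}$ sequences.

\section{LZ76 complexity and randomness away from the maximum}\label{sec:away}

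Bound (\ref{tb}) gives nothing for $t\le\frac12\log L$, where the set $F$ is too expensive to describe. We use instead the set of words not yet seen, which is known from the past of the sequence. A short factor is an unseen word whose neighboring windows have mostly been seen. The next lemma shows that this is unlikely, whatever the past.

\begin{lemma}\label{kac}
Let $B\subseteq\Sigma^\ell$ and $M\ge0$. Let $X_1,\dots,X_k$ be the windows of length $\ell$ of a uniformly random word of length $\ell+k-1$. The probability that $X_1\in B$ and at most $M$ of the windows lie in $B$ is at most $M/k$. The same holds with $X_k$ in place of $X_1$.
\end{lemma}

\begin{proof}
Extend the word by $k-1$ random letters. For $1\le j\le k$, let $E_j$ be the event that $X_j\in B$ and at most $M$ of $X_j,\dots,X_{j+k-1}$ lie in $B$. Suppose that $E_j$ is the first of these events to hold. Every $E_{j'}$ that holds gives a member $X_{j'}$ of $B$ among $X_j,\dots,X_{j+k-1}$. So at most $M$ of the events hold. They are equally likely, and hence $k\Pr[E_1]\le M$. For $X_k$, reverse the word.
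\end{proof}

Fix $z$ with $t=L-N/z\ge0$, and a list of lengths that some sequence realizes. Put $t_i=(L-\ell_i)^+$ and $T=z^{-1}\sum_it_i$. Then $T\ge t$ and $\sum_i|\ell_i-L|\le2zT$. With $\lambda=\lfloor L\rfloor$, inequality (\ref{gamma}) gives
\begin{equation}\label{gammaT}
 \Gamma\le z\,[\,2\log(1+T)+4\,].
\end{equation}

We first choose disjoint intervals on which to apply the lemma. Take a residue $q$ modulo $3$ such that $\sum_{i\equiv q}t_i\le zT/3$. Let $\mathcal I$ be the set of indices $i\not\equiv q$ with
\[
 1<i<z,\qquad \ell_i\le L,\qquad \min(\ell_{i-1},\ell_i,\ell_{i+1})\ge L/2 .
\]
Only $O(\sqrt N)$ factors are shorter than $L/2$, so
\[
 \sum_{i\in\mathcal I}t_i\ge\tfrac23zT-O(L\sqrt N).
\]
Let $k=\lfloor L/4\rfloor$. Each $i\in\mathcal I$ has exactly one neighbor congruent to $q$. Let $I_i$ be the interval occupied by the $i$th factor, extended by $k-1$ positions into that neighbor. These intervals are disjoint and depend only on the list. The interval $I_i$ holds $k$ windows of length $\ell_i$, and the factor is the first or the last of them.

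Let $B_i$ be the set of words of length $\ell_i$ with no occurrence entirely to the left of $I_i$. Let $m_i$ be the number of windows of $I_i$ that lie in $B_i$. For a sequence with the given list, $W_i\in B_i$ by (P1).

Next we show that $m_i$ is usually small. Fix a length $\ell$ with $L/2\le\ell\le L$. If a word of this length is counted in $m_i$, its first occurrence meets $I_i$. This can happen for at most two of the intervals with $\ell_i=\ell$. Within one interval, a word occupies at most one window unless it has a period smaller than $k$, and fewer than $\sigma^k$ words have such a period. Hence
\begin{equation}\label{fresh}
 \sum_{i\in\mathcal I:\ \ell_i=\ell}m_i\le2(\sigma^\ell+k\sigma^k)\le4\sigma^\ell .
\end{equation}

Put $M_i=L\sigma^{-t_i}(1+t_i)^3$ and $\mathcal J=\{i\in\mathcal I:m_i\le M_i\}$. By (\ref{fresh}), at most $4(N/L)(1+L-\ell)^{-3}$ indices of length $\ell$ lie in $\mathcal I\setminus\mathcal J$. Multiplying by $L-\ell$ and summing over $\ell$, their total contribution to $\sum t_i$ is $O(N/L)$. Therefore
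\begin{equation}\label{J}
 \sum_{i\in\mathcal J}t_i\ge\tfrac23zT-O(z).
\end{equation}

Now fix a subset $\mathcal J\subseteq\mathcal I$ that satisfies (\ref{J}), and reveal $U$ from left to right. The set $B_i$ is determined before $I_i$ is reached, and the letters of $I_i$ are uniform given all earlier letters. By Lemma~\ref{kac}, the conditional probability that the window at the place of the $i$th factor lies in $B_i$, and that $m_i\le M_i$, is at most
\[
 M_i/k\le5\,\sigma^{-t_i}(1+t_i)^3 .
\]
Multiply over $i\in\mathcal J$, and sum over the at most $2^z$ choices of $\mathcal J$. As $\sum_i\log(1+t_i)\le z\log(1+T)$, we get
\[
 -\log\Pr[U\text{ has the given list}]\ge z\,[\,\tfrac23T-3\log(1+T)-O(1)\,].
\]
The function $f(x)=\frac23x-5\log(1+x)$ increases beyond a constant, so $f(T)\ge f(t)-O(1)$ whenever $T\ge t\ge0$. By (\ref{gammaT}) and (\ref{lists}),
\begin{equation}\label{pointc}
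 -\log\Pr[C(U)=z]\ge z\,[\,\tfrac23t-5\log(1+t)-O(1)\,].
\end{equation}
Summing over $z$, as was done for (\ref{pointb}), proves (\ref{tc}). The proof of Theorem~\ref{main} is complete.

The opposite tail needs only the usual Lempel-Ziv coding argument. Let $t=L-N/z\le0$, and now put $T=z^{-1}\sum_i(\ell_i-L)^+$. Then $T\ge|t|$, and (\ref{gammaT}) holds again. By (P2), each factor has at most $\min(\sigma^{\ell_i},\sigma^{L+1})$ possibilities. A given list thus has probability at most $\sigma^{-z(T-1)}$. As before, (\ref{lists}) gives
\begin{equation}\label{pointd}
 -\log\Pr[C(U)=z]\ge z\,[\,|t|-2\log(1+|t|)-O(1)\,].
\end{equation}

\begin{corollary}\label{cboth}
Every $u\in\Sigma^N$ satisfies
\[
 d(u)\ge\tfrac12\,\bigl|\,C(u)\log N-N\,\bigr|-O(N/\log N).
\]
\end{corollary}

\begin{proof}
Both (\ref{pointc}) and (\ref{pointd}) have right side at least $\frac12z|t|-O(z)$. We have $z|t|=|zL-N|$, and $z=O(N/L)$ because $t\le\log L+4$. Apply (K1).
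\end{proof}

\section{Normalization of Lempel-Ziv complexity}\label{sec:norm}

Two normalizations are compared in Ref.~\onlinecite{estevez13},
\[
 c(u)=\frac{C(u)}{N/\log N},\qquad c_{mlz}(u)=\frac{C(u)}{C_{\max}},
\]
where we take $C_{\max}$ to be the true maximum at length $N$. The first can exceed one, and our results say what such a value means. Dividing Corollary~\ref{cboth} by $N$,
\begin{equation}\label{tent}
 \frac{K(u)}N\le1-\tfrac12\,|c(u)-1|+O\!\left(\frac1{\log N}\right).
\end{equation}
Beyond the error term, a value above one therefore certifies a loss of information, as a value below one does.

For near-maximum sequences, $c(u)=L/[L-t(u)]=1+[\log L+O(1)]/L$. Corollary~\ref{cmax} then sharpens (\ref{tent}) to
\[
 \frac{K(u)}N\le2-c(u)+O\!\left(\frac1{\log N}\right),
\]
with equality for almost all of them. At the top of the range, $c(u)$ lies as far above one as the information per symbol typically lies below it.

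Consider now any sequence with $d(u)\le N/L$. This includes every incompressible sequence and, by (K2), all but a fraction $\sigma^{1-N/L}$ of all sequences. From (\ref{tent}) and (\ref{tmax}),
\[
 c(u)=1+O\!\left(\frac1{\log N}\right),\qquad
 c_{mlz}(u)=1-\frac{\log\log N+O(1)}{\log N}.
\]
Every such sequence falls short of the maximum by $N[\log\log N+O(1)]/\log^2N$ factors. Keeping the estimate inside $[0,1]$ thus has a price: on random data, the error of $c_{mlz}$ is of larger order than that of $c$. This agrees in direction with the values $c=1.017$ and $c_{mlz}=0.88$ reported in Ref.~\onlinecite{estevez13} for a fair coin at $N=10^5$. Our bounds are asymptotic and do not predict these numbers.

\section{Conclusions}

All maximum LZ76 complexity sequences are non-random, whatever procedure generates them. Each can be compressed by at least $\log\log N-O(1)$ symbols per factor. For almost all near-maximum sequences, this is the exact amount up to the constant. Very high LZ76 complexity therefore forces a randomness deficiency, but it does not force low KC complexity. Further from the maximum, lowering the mean factor length by $t$ costs of order $t$ symbols per factor.

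Two questions remain open. First, for $t=\alpha\log\log N$ with $0<\alpha<1$, Theorem~\ref{main} places the ratio of $\Delta(N,t)$ to $N\log\log N/\log N$ asymptotically between $\max(2\alpha/3,\,2\alpha-1)$ and $\alpha$. The bounds meet only as $\alpha\to0$ or $\alpha\to1$. We expect $\alpha$ to be the true value, but have not proved it. Second, our construction comes within a constant of the smallest mean factor length, and need not attain it. The lower bound on the deficiency holds for every exact maximizer, but whether some exact maximizer matches it is not decided here.

\end{document}
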